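# Lifetime of the regions of stability in randomly driven Hamiltonian systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nonlinear oscillator driven by one realization of a weak Gaussian noise of amplitude $\varepsilon$ is considered. Its regions of stability can be located with the Poincaré map of a periodically repeated piece of the noise. We prove that the jump at the joint destroys the invariant curves of this map at times of order $1/\varepsilon$, even when all true trajectories stay stable much longer. We propose a tapered map, which gives an asymptotically necessary and sufficient criterion of stability. For a smooth spectrum of arbitrary shape, the lifetime of the regions of stability is of order $\varepsilon^{-2k/3}$, where $k$ is the order of the first nonvanishing resonance. Every $k$ occurs for a rotor in a narrow-band noise.

## I. Introduction

A weak noise eventually destroys the invariant tori of an integrable system. An experiment, however, lasts a finite time and usually sees one realization of the noise. One then wants to know which trajectories remain stable up to a time $T$, and how to find them. Without noise, nearby trajectories separate linearly in time. Instability means that the Jacobian $D\phi_t$ of the flow grows faster than this.

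Makarov, Uleysky, Budyansky and Prants [1] (see also [2]) proposed to repeat the piece $0\le t\le T$ of the noise periodically and to plot the resulting Poincaré map. Its closed invariant curves mark bunches of trajectories that move coherently. The method has since been used in ocean acoustics and quantum dynamics [3,4]. In this work the criterion is described as sufficient but not necessary, and it rests on the pendulum approximation and on simulations. Chirikov's criterion [5], with Fourier amplitudes taken independent of $T$, gave in [1] a lifetime proportional to $\varepsilon^{-1/2}$.

Rigorous results concern the Lyapunov exponent under white noise, which is of order $\varepsilon^{2/3}$ [6–9]. Lam and Kurchan [10] derived the corresponding formula for coloured noise. The same scaling appears for a particle in many random waves [11,12]. These formulas involve first-order resonances, and their leading coefficient vanishes when the spectrum avoids the harmonics of the unperturbed motion. This is the case for the band-limited noise in one of the examples of [1]. For linear equations with band-limited random potentials, higher orders of perturbation theory are known to take over in such a situation [13].

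In this paper we determine the lifetime for resonances of any order, find the exact time at which the map of [1] stops working, and construct a map that works up to the true lifetime (Sec. II). The proofs use a normal form (Sec. III) and a scaling limit (Sec. IV), and are completed in Secs. V and VI. Two examples are treated in Sec. VII. The taper is an instance of adiabatic switching [14]. We also borrow Gordin's martingale decomposition [15] and the conjugate-point argument of converse KAM theory [16].

## II. Tapered Poincaré map

Consider, in action–angle variables, the Hamiltonian
$$H=H_0(I)+\varepsilon V(I,\vartheta)\,\xi(t).\tag{1}$$
The functions $H_0$ and $V$ are $C^\infty$ for $I$ in an open interval $\mathcal J$, where $\omega=H_0'$ and $\omega'$ do not vanish. The noise is
$$\xi(t)=\int g(t-s)\,dW(s),$$
with $W$ a two-sided Brownian motion and $g\not\equiv0$ a real Schwartz function. Its spectral density is $S=|\hat g|^2/2\pi$, and $\Sigma$ is the closure of $\{S>0\}$.

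Throughout, $\varepsilon\to0$, the time $T=T(\varepsilon)\ge\varepsilon^{-1/2}$ is deterministic, and limits of random quantities are in probability. We fix a compact annulus $\mathcal A=\{I_1\le I\le I_2\}$ with $I_1<I_2$ in $\mathcal J$. The symbol $|\cdot|$ denotes the fraction of its area occupied by a set.

Let $\phi_t$ be the flow from time $0$ to time $t$. The *stable set* $\mathcal S$ consists of the points $z=(\vartheta,I)\in\mathcal A$ whose actions stay in $\mathcal J$ and which satisfy
$$\|D\phi_t(z)\|\le 2\,(1+|\omega'(I)|\,t),\qquad 0\le t\le T.\tag{2}$$

The map of [1] is $F=\phi_T$. To define the new one, put $L=\varepsilon^{-1/4}$ and take a smooth $\chi$ equal to $0$ on $(-\infty,-3/4]$ and to $1$ on $[-1/4,\infty)$. Set
$$\zeta(t)=\chi(t/L)\,\chi((T-t)/L)\,\xi(t).\tag{3}$$
Repeat the piece $-L\le t\le T+L$ of $\zeta$ periodically and use it in (1) instead of $\xi$. The *tapered map* $\hat F$ is the period map of this system, with section $t=0$. On $[0,T]$ its trajectories are exactly those of (1).

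We call an invariant curve of $F$ or $\hat F$ *regular* if, under the corresponding periodic flow, it is at every time the graph of a continuous function $I(\vartheta)\in\mathcal J$. Let $\mathcal K$ and $\hat{\mathcal K}$ be the parts of $\mathcal A$ covered by regular curves of $F$ and $\hat F$. These sets are analytic, hence measurable.

The lifetime is determined by the following perturbation series. Put $w=\sum_{j\ge1}\varepsilon^jw_j(I,\vartheta,t)$ and $u=\partial_\vartheta w$. Let $f_j$ be the coefficient of $\varepsilon^j$ in
$$H_0(I+u)-\omega(I)u+\varepsilon V(I+u,\vartheta)\xi,$$
and determine $w_j$, with zero angular average, from
$$(\partial_t+\omega\partial_\vartheta)w_j=\langle f_j\rangle-f_j .\tag{4}$$
Here $\langle\cdot\rangle$ is the average over $\vartheta$. Thus $f_1=V\xi$ and $f_2=\frac12\omega'(\partial_\vartheta w_1)^2+\xi\,\partial_IV\,\partial_\vartheta w_1$.

Let $f_{j,l}$ be the $l$th angular harmonic of $f_j$. Define the *resonance strength* $\sigma_j$ by
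$$d_{j,l}=\int_{\mathbb R}\operatorname{Cov}\big(f_{j,l}(t),f_{j,l}(0)\big)e^{il\omega t}dt,\qquad \sigma_j(I)=\omega'^2\sum_{l\neq0}l^4d_{j,l}.\tag{5}$$
For instance, $\sigma_1=2\pi\omega'^2\sum l^4|V_l|^2S(l\omega)$. We show in Sec. III that (4) can be solved as long as the strengths vanish. Our hypothesis is
$$\sigma_j\equiv0\ \text{ on }\mathcal J\ \text{ for all } j<k.\tag{H$_k$}$$
It is void for $k=1$. It holds, in particular, if no $l\omega(I)$ with $l\ne0$ is a sum of fewer than $k$ frequencies from $\Sigma$.

**Theorem 1.** *Assume* (H$_k$) *and $\sigma_k>0$ on $\mathcal J$. Then*
$$|\hat{\mathcal K}|\to1\iff|\mathcal S|\to1\iff\varepsilon^{2k/3}T\to0,$$
$$|\hat{\mathcal K}|\to0\iff|\mathcal S|\to0\iff\varepsilon^{2k/3}T\to\infty .$$
*For $k=1$ the same holds with $\mathcal K$ in place of $\hat{\mathcal K}$.*

*Moreover, let $T_*(I)=(\varepsilon^{2k}\sigma_k(I))^{-1/3}$, and let $z$ be uniform in $\mathcal A$ and independent of the noise. Then the process $s\mapsto\|D\phi_{sT_*}(z)\|/(|\omega'|T_*)$ converges in law to $|b(s)|$, where*
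$$\ddot b=\dot\beta(s)\,b,\qquad b(0)=0,\quad\dot b(0)=1,\tag{6}$$
*and $\beta$ is a standard Brownian motion.*

It is known [6,7] that almost surely $s^{-1}\ln|(b,\dot b)|$ tends to
$$\gamma_0=\frac{\pi}{2^{1/3}3^{1/6}\Gamma(1/3)^2}\approx0.29 .$$
So in the limit $\varepsilon\to0$ followed by $s\to\infty$, the rate of stretching is $\gamma_0\sigma_k^{1/3}\varepsilon^{2k/3}$. For $k=1$ this is the known law [8,10].

**Theorem 2.** *Assume* (H$_k$) *with $k\ge2$, and let $V(I,\cdot)$ be nonconstant for every $I$.*

*(a) If $\varepsilon T\to0$, then $|\mathcal K|\to1$.*

*(b) If $\varepsilon T\to\infty$, then $\mathcal K$ is empty with probability tending to one.*

*(c) Let $\varepsilon T\to\infty$ and $T\le\varepsilon^{-\alpha}$ with $\alpha<2k/3$. Then $\mathcal S=\mathcal A$ with probability tending to one, and $|\hat{\mathcal K}|\to1$. Nevertheless, all the $F$-invariant Jordan curves in $\mathcal A$, including those in islands, together cover an area tending to zero.*

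Thus the horizon of $F$ is $\min(\varepsilon^{-2k/3},\varepsilon^{-1})$, while that of $\hat F$ is the true lifetime.

## III. Normal form

In this section and the next, (H$_k$) holds and $T\le C\varepsilon^{-2k/3}$. The action ranges over a compact neighbourhood of $[I_1,I_2]$, which we may shrink finitely many times.

We write $f\prec a$ if, for all $r$ and $\delta>0$, the $C^r$ norm of $f$ in the phase variables is at most $\varepsilon^{-\delta}a$ with probability tending to one, uniformly for $-L\le t\le T+L$. We call $f$ *negligible* if $f\prec\varepsilon^N$ for every $N$.

A *kernel of degree $j$* is a smooth function $c(I,\vartheta,\nu)$, symmetric in $\nu\in\mathbb R^j$, with all derivatives bounded. It acts as a Fourier multiplier on $\xi(t_1)\cdots\xi(t_j)$, after which we set all $t_i=t$. Equivalently,
$$c[\xi](t)=\int_{\mathbb R^j}\check c(s)\prod_i(\xi-\xi'')(t-s_i)\,ds,\tag{7}$$
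where $\check c$ is the inverse Fourier transform of $c/\prod(1+\nu_i^2)$. The function $\check c$ is bounded and decays faster than any power.

Products of such expressions are of the same form. Every derivative of $\xi$ is almost surely $O(\sqrt{\ln(2+|t|)})$, so $c[\xi]\prec1$ and $c[\zeta]\prec1$. We need two further properties.

(i) *If two of the signals $\xi,\zeta,0$ agree within distance $L/4$ of $t$, the corresponding values of $c$ at $t$ differ negligibly.* This follows from the decay of $\check c$.

(ii) *If $c$ vanishes wherever $\prod S(\nu_i)>0$, then $c[\xi]=0$ and $c[\zeta]$ is negligible.* Indeed, $c$ then vanishes to infinite order on $\Sigma^j$. It therefore annihilates signals of the form (polynomial)$\,\times\,\xi$, whose Fourier transforms are supported in $\Sigma$. Expand the tapering factor in (3) about $t$. At time $t'$, the Taylor remainder of order $n$ and its first two derivatives are $O(L^{-n}(1+|t'-t|)^n)$. By (7), $c[\zeta]\prec L^{-n}$ for every $n$.

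Suppose $f_j$ is given by a kernel, and put $x_l=l\omega(I)+\nu_1+\dots+\nu_j$. Decompose $f_{j,l}[\xi]$ into Wiener chaoses. The top chaos contributes
$$2\pi\, j!\int|f_{j,l}(I,\nu)|^2\,\delta(x_l)\prod S(\nu_i)\,d\nu$$
to $d_{j,l}$. The lower chaoses contribute nonnegative terms, built from values of $f_{j,l}\prod S$ on the same hyperplane $x_l=0$. Hence
$$d_{j,l}(I)=0\iff f_{j,l}\prod S(\nu_i)=0\ \text{ on }\{x_l=0\}.\tag{8}$$

Now let $\sigma_j\equiv0$. Take an even cutoff $\rho$ with small support, equal to one near zero. For $l\ne0$ and $x_l$ in that support, define $I^*$ by $\omega(I^*)=\omega(I)-x_l/l$. Put
$$r_{j,l}=\rho(x_l)f_{j,l}(I^*,\nu),\qquad w_{j,l}=i\,\frac{f_{j,l}-r_{j,l}}{x_l}.$$
The numerator vanishes at $x_l=0$, and $f_{j,l}$ decays faster than any power of $l$. So $r_j$ and $w_j$ are kernels. They satisfy (4) with $r_j$ added on the right.

By (8) at $I^*$, property (ii) applies to $r_j$. Thus (4) holds exactly for $\xi$, and up to a negligible error for $\zeta$. The induction continues up to $f_k$. On $\Sigma^j$ the kernels do not depend on $\rho$, so the strengths (5) are well defined.

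**Lemma 1.** *For either signal, put $w=\sum_{j<k}\varepsilon^jw_j$. The equations*
$$I=J+\partial_\vartheta w(J,\vartheta,t),\qquad\varphi=\vartheta+\partial_Jw(J,\vartheta,t)$$
*define an exact canonical transformation $\Phi_t:(\varphi,J)\mapsto(\vartheta,I)$ with $\Phi_t-\mathrm{id}\prec\varepsilon$. The new Hamiltonian is*
$$H_0(J)+\varepsilon Z(J,t)+\varepsilon^kR(J,\varphi,t)+\mathcal E,\qquad\mathcal E\prec\varepsilon^{2k+1}.\tag{9}$$
*Here $Z$ and $R$ are polynomials in $\varepsilon$ with coefficients of the form (7), $\langle R\rangle=0$, and $R|_{\varepsilon=0}=f_k-\langle f_k\rangle$.*

*Proof.* The new Hamiltonian is $H(J+\partial_\vartheta w,\vartheta,t)+\partial_tw$. By (4), its Taylor coefficient of order $1\le j<k$ is $\langle f_j\rangle$, up to a negligible term. The coefficient of order $k$ is $f_k$. Expand through order $2k$, substituting $\vartheta=\varphi-\partial_Jw$, and collect the angular averages in $Z$. ∎

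## IV. Motion near an unperturbed torus

Fix an action $I_0$. In this section $\omega$, $\omega'$ and $d_{k,l}$ are evaluated there. For the signal $\xi$, define
$$\Theta(t)=\omega t+\varepsilon\int_0^t\partial_JZ(I_0,t')\,dt',\qquad X(q,t)=\int_0^tR(I_0,q+\Theta(t'),t')\,dt'.$$
The random part of $\Theta$ can be large, and it is correlated with $R$. The next lemma shows that it does not affect the limit.

**Lemma 2.** *For all $p$ and $r$, the $L^p$ norm of $\max_{0\le t\le T}\|X(\cdot,t)\|_{C^r}$ is at most $C_{p,r}\sqrt T$, uniformly in $I_0$. Moreover, $T^{-1/2}X(q,sT)$ converges in law in $C([0,1];C^r)$ to*
$$B(q,s)=\sum_{l\ne0}e^{ilq}B_l(s).$$
*The $B_l$ with $l>0$ are independent circular complex Brownian motions, $B_{-l}=\bar B_l$, and $\mathbb E|B_l(1)|^2=d_{k,l}$.*

*Proof.* Choose $h>0$ so that $|\omega|h/2\pi$ is the golden mean. Then $\lambda=e^{il\omega h}$ satisfies $|1-\lambda|\ge c/|l|$ for $l\neq 0$. Let $U$ be the shift of the noise by $h$. Let $\mathbb E_n$ be conditional expectation given $\mathcal F_n$, the increments of $W$ before time $nh$.

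Let $\mathcal D$ be the algebra of random variables $Q$ that have all moments and can be approximated by functions of the increments in $[-nh,nh]$, with error $O(n^{-N})$ in $L^p$ for all $p,N$. Bounds in $\mathcal D$ refer to the constants in these estimates. By (7), the coefficients of $Z$ and $R$ at any fixed time belong to $\mathcal D$.

For $Q\in\mathcal D$, put $Q^\circ=Q-\mathbb EQ$ and
$$M=\sum_{n\in\mathbb Z}\lambda^n(\mathbb E_1-\mathbb E_0)U^nQ,$$
$$G=\frac{\mathbb EQ}{1-\lambda}+\sum_{n\ge0}\lambda^n\mathbb E_0U^nQ^\circ-\sum_{n<0}\lambda^n(1-\mathbb E_0)U^nQ^\circ .$$
The terms of these series decay faster than any power of $n$, so $M,G\in\mathcal D$. Using $U\mathbb E_0=\mathbb E_1U$, one finds
$$Q=M+G-\lambda UG,\qquad\mathbb E_1M=M,\quad\mathbb E_0M=0.\tag{10}$$
For centred $Q$ this also holds with $\lambda=1$, the first term of $G$ being omitted.

We first make the phase predictable. Write $\Theta(h)=\omega h+\varepsilon y$. By (10) with $\lambda=1$, we have $y=\hat y+\psi-U\psi$, where $\hat y,\psi\in\mathcal D$ are real and $\hat y$ is $\mathcal F_1$-measurable. Hence
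$$\Theta(nh)=\theta_n+\varepsilon\psi-\varepsilon U^n\psi,\qquad\theta_n=n\omega h+\varepsilon\sum_{0\le j<n}U^j\hat y,$$
and $\theta_n$ is $\mathcal F_n$-measurable. The $l$th harmonic of $X$ is
$$X_l(mh)=e^{il\varepsilon\psi}\sum_{0\le n<m}e^{il\theta_n}U^nQ_l,\qquad Q_l=e^{-il\varepsilon\psi}\int_0^hR_le^{il\Theta}dt .$$

For any $Q$ bounded in $\mathcal D$, rewrite (10) as
$$Q=M+G-\lambda e^{il\varepsilon\hat y}UG+\lambda(e^{il\varepsilon\hat y}-1)UG .$$
The last term is $O(\varepsilon)$ in $\mathcal D$, so the same identity can be applied to it. After $k$ steps we sum over $n$, and the middle terms telescope:
$$\sum_{n<m}e^{il\theta_n}U^nQ=\sum_{n<m}e^{il\theta_n}U^nM'+G'-e^{il\theta_m}U^mG'+O(m\varepsilon^k).\tag{11}$$
Here $G'$ is bounded in $\mathcal D$, and $M'=M+O(\varepsilon)$ satisfies $\mathbb E_1M'=M'$ and $\mathbb E_0M'=0$. All constants grow at most polynomially in $l$.

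The first sum on the right of (11) is a martingale, so its running maximum is $O(\sqrt m)$ in $L^p$ by Burkholder's inequality. The maxima of the boundary terms, and of the integrals over incomplete blocks, are $O(m^{1/p})$ for every $p$. Also $m\varepsilon^k\to0$ for $mh\le T$. Since $Q_l$ decays faster than any power of $l$, this proves the moment bound. It also reduces the convergence to finitely many harmonics.

Up to an error $o(\sqrt m)$, we may now replace $M'$ by $M_l$, the martingale part in (10) of $\int_0^hf_{k,l}e^{il\omega t}dt$. The normalized predictable covariations are
$$\frac1m\sum_{n<m}e^{i(l+l')\theta_n}U^n\mathbb E_0(M_lM_{l'}).$$
For $l+l'\ne0$ they tend to zero by (11). For $l'=-l$ they tend to $\mathbb E|M_l|^2$ by the ergodic theorem. Taking the mean square of (11) at $\varepsilon=0$ and comparing with (5) gives $\mathbb E|M_l|^2=h\,d_{k,l}$. Bounded fourth moments give Lindeberg's condition, and the martingale functional central limit theorem [17] completes the proof. ∎

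Introduce the rescaled variables
$$s=t/T,\qquad q=\varphi-\Theta(t),\qquad P=T\omega'(J-I_0),$$
and put $Y(q,s)=\varepsilon^kT\omega'X(q,sT)$. Expanding (9) in $J-I_0$ gives
$$\dot q=P+e_1,\qquad\dot P=-\partial_s\partial_qY+e_2 .\tag{12}$$
For bounded $P$, uniformly in $I_0$,
$$e_1,\,e_2\prec T^{-1}+\varepsilon+T\varepsilon^k+T^2\varepsilon^{2k+1},$$
and the right side is bounded by a positive power of $\varepsilon$. Let $\Psi_s$ be the flow of (12).

**Lemma 3.** *(a) For all $r$ and $\eta>0$ there is $\delta>0$ with the following property. If $Y$, $e_1$, $e_2$ are smaller than $\delta$ in $C^{r+2}$ for $0\le s\le1$, $|P|\le3$, then $\Psi_s$ is $\eta$-close in $C^r$ to $(q,P)\mapsto(q+sP,P)$ on $|P|\le2$.*

*(b) If $\varepsilon^{2k/3}T\to\kappa<\infty$, then $\Psi_s$ converges in law, in $C^r$ on bounded sets, to the flow of*
$$dq=P\,ds,\qquad dP=-\kappa^{3/2}\omega'\,\partial_qB(q,ds).\tag{13}$$

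*(c) In the variables $(q,P)$ at $t=0$, the map $\hat F$ is $\Psi_1$ followed by a rotation in $q$, up to $o(1)$ in $C^r$.*

*Proof.* The substitution $\tilde P=P+\partial_qY$ turns (12) into
$$\dot q=\tilde P-\partial_qY+e_1,\qquad\dot{\tilde P}=\dot q\,\partial_q^2Y+e_2 .$$
No time derivative of $Y$ remains. The flow therefore depends continuously on $(Y,e_1,e_2)$ in the uniform norm in time, and it is global when $e_1=e_2=0$. This gives (a), and with Lemma 2 it gives (b).

For (c), use the normal form for $\zeta$. By (i), it differs negligibly from that for $\xi$ on $[0,T]$, and $\Phi_{-L}$ and $\Phi_{T+L}$ differ negligibly from the identity. The two ramps have rescaled length $L/T\to0$. On them, $Y$ changes by $\prec\varepsilon^kTL\le C\varepsilon^{k/3-1/4}$. Their flows are thus $o(1)$-close to the identity. Closing the period only adds the rotation by $\Theta(T+L)-\Theta(-L)$. ∎

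Along a trajectory of (13), the variation $\delta q$ satisfies $d\,\delta\dot q=-\kappa^{3/2}\omega'\,\delta q\,\partial_q^2B(q,ds)$. Because $q$ is $C^1$ in time, the pathwise integral agrees with the Itô integral. The driving martingale has quadratic variation $\kappa^3\sigma_ks$, whatever the trajectory. By Lévy's theorem it is a multiple of a Brownian motion. In units of $T_*$, the limiting variational equation is therefore $\ddot b=\dot\beta b$.

## V. Lifetime of the regions of stability

We prove Theorem 1. Call the set $|P|\le1$ at $t=0$ the *window* at $I_0$. The map $\Phi_0$ preserves area and tends to the identity. By Fubini's theorem, the expected area fraction of a random set equals, up to $o(1)$, the expected fraction of a window that it covers, averaged over $I_0$. It is thus enough to work in one window.

The Jacobian of the flow in the variables $(\varphi,J)$ is
$$\begin{pmatrix}\partial_qq&T\omega'\,\partial_Pq\\ \partial_qP/(T\omega')&\partial_PP\end{pmatrix}.\tag{14}$$
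Its norm differs from $\|D\phi_t\|$ by a factor $1+o(1)$. For $T$ a fixed multiple of $T_*$, the upper right entry dominates. Lemma 3(b) then gives the limit law (6).

For the equivalences, we pass to a subsequence with $\varepsilon^{2k/3}T\to\kappa\in[0,\infty]$.

**Stability.** We use the KAM theorem in the following form [18,19]. *There is $r$ such that, for every $\eta>0$, every smooth exact area-preserving map of $|P|\le2$ that is sufficiently $C^r$-close to $(q,P)\mapsto(q+\Lambda+P,P)$ has invariant $C^1$ graphs of slope at most $\eta$, covering all but a fraction $\eta$ of $|P|\le1$.* The required closeness is uniform in $\Lambda$, by compactness of the circle.

Let $\kappa<\infty$, and suppose $Y$ is small in $C^{r+2}$. By Lemma 3(a,c), the KAM theorem applies to $\hat F$. Its invariant graphs remain graphs of small slope throughout the period, because the rescaled flow is $C^1$-close to a shear. In the variables $(\varphi,J)$ their slope is $O(1/T)$, and $\Phi_t$ is $C^1$-close to the identity. So these curves are regular.

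On the same event, $\partial_qq$ and $\partial_PP$ are close to one and $\partial_qP$ is small. Integrating the first equation of (12) shows that $\partial_Pq/s$ is close to one. By (14), the whole window satisfies (2).

If $\kappa=0$, then $Y\to0$ by Lemma 2, and so $|\mathcal S|\to1$ and $|\hat{\mathcal K}|\to1$. This step does not use $\sigma_k>0$. If $0<\kappa<\infty$, the limit of $Y$ is a centred Gaussian process, which lies in any ball about zero with positive probability. Then $\mathbb E|\mathcal S|$ and $\mathbb E|\hat{\mathcal K}|$ stay away from zero.

**Instability.** Let $\kappa>0$. Choose $\tau>0$ with $\tau T_*\le T$ throughout the annulus, and apply Sec. IV with $\tau T_*$ in place of $T$. On this time interval both periodic systems coincide with (1). Consider two events for the equation $\ddot b=\dot\beta b$:

- $E_\tau$: the solution (6) satisfies $\max_{s\le\tau}|b|>3\tau$.
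- $E'_\tau$: every nonzero solution takes both signs on $[0,\tau]$.

Both are open conditions on the fundamental matrix. They hold for $\beta(s)=Ks$ and $\beta(s)=-Ks$, respectively, when $K$ is large. The solutions depend continuously on $\beta$ in the uniform norm, so both events have positive probability.

Both probabilities tend to one as $\tau\to\infty$. For $E'_\tau$ this follows from the independence of $\beta$ on disjoint unit intervals. For $E_\tau$ it follows from $\gamma_0>0$. Indeed, $|(b,\dot b)(\tau-1)|$ is at most $\max_{[\tau-1,\tau]}|b|$ times a finite random constant whose law does not depend on $\tau$.

By (14), the event $E_\tau$ forces a violation of (2), with limiting probability at least $\mathbb P(E_\tau)$.

Next, for a tangent vector of unit length in $(q,P)$, we have $\delta\vartheta=\delta q+o(1)$. So with limiting probability at least $\mathbb P(E'_\tau)$, every nonzero variation $\delta\vartheta(t)$ at a given point $z$ of the window takes both signs. Such a point lies on no regular curve. Otherwise, take points $z_n\to z$ on the curve, on one side of $z$, whose secant directions converge. The lifted differences $\vartheta(t,z_n)-\vartheta(t,z)$ never vanish, since the curve remains a graph. The limiting variation therefore cannot change sign.

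Thus $\mathbb E|\mathcal S|$, $\mathbb E|\hat{\mathcal K}|$ and $\mathbb E|\mathcal K|$ stay away from one if $\kappa>0$. If $\kappa=\infty$, then $\tau$ is arbitrary and they tend to zero.

The three cases $\kappa=0$, $0<\kappa<\infty$ and $\kappa=\infty$ give both equivalences. For $k=1$ we have $\Phi_t=\mathrm{id}$, so $F$ is itself $\Psi_1$ followed by a rotation, and the same proof applies to $\mathcal K$. ∎

## VI. Chaos produced by the joint

We prove Theorem 2. The map $F$ identifies the times $T$ and $0$, at which the normal-form coordinates differ. For a point $z$, let $J_+(z)$ and $J_-(z)$ be its actions $J$ at $t=0$ and $t=T$. By Lemma 1 and stationarity,
$$J_\pm=I+O(\varepsilon),\qquad J_+-J_-=\varepsilon\Delta(z)+O(\varepsilon^2),$$
$$\Delta=\partial_\vartheta w_1\big|_{t=T}-\partial_\vartheta w_1\big|_{t=0}.\tag{15}$$
The constants here, and in the corresponding $C^r$ estimates, are bounded in probability.

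In the rescaled variables, $F$ is therefore $\Psi_1$ followed by a rotation and by a kick $\varepsilon T\omega'\Delta$, to leading order. This is a map of standard type with parameter $\varepsilon T$. If $\varepsilon T\to0$, the kick vanishes in $C^r$, and $\varepsilon^{2k/3}T\to0$ as well. The argument of Sec. V then proves (a).

**The kick is nondegenerate.** As $T\to\infty$, $\Delta$ converges in law to $\Delta_\infty$, the difference of two independent copies of $\partial_\vartheta w_1$. On $\Sigma$, the kernel of $\partial_\vartheta w_1$ is
$$-\sum_l \frac{lV_l(I)e^{il\vartheta}}{l\omega+\nu}.$$
This function of $\nu$ is meromorphic and has a pole, so it cannot vanish on an interval. Hence $\Delta_\infty(z)$ has positive variance for every $z$.

Near any given $I$, choose $l\neq0$ with $V_l\ne0$. Since $\sigma_1\equiv0$, we have $\pm l\omega\notin\Sigma$. The $l$th harmonic of $\partial_\vartheta w_1$ equals $-lV_l(l\omega v+i\dot v)$, where $v=(l^2\omega^2+\partial_t^2)^{-1}\xi$. At a fixed time, $v$ and $\dot v$ are independent nondegenerate Gaussian variables.

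A random $C^1$ curve in the plane whose points have uniformly bounded densities almost surely misses the origin (Bulinskaya's lemma [20]). So almost surely there is no $I$ for which $\Delta_\infty(I,\cdot)$ is constant. Writing osc for maximum minus minimum, we conclude that
$$\Delta_{\min}=\min_I\ \operatorname{osc}_\vartheta\Delta(I,\cdot)$$
is bounded away from zero in probability.

**Between the joints the motion is a shear.** Let $\varepsilon T\to\infty$. Put $T_1=\min(T,\varepsilon^{-7/6})$ in case (b), and $T_1=T$ in case (c). Then $\varepsilon T_1\to\infty$, and $\varepsilon^kT_1^{3/2}$ is bounded by a positive power of $\varepsilon$.

Use the windows of the time scale $T_1$. A slightly enlarged annulus $\mathcal A'$ is covered by $O(T_1)$ of them. By Lemma 2 and Markov's inequality with a large $p$, $Y\to0$ in all these windows simultaneously. In case (c), Sec. V now gives $\mathcal S=\mathcal A$ with probability tending to one, and $|\hat{\mathcal K}|\to1$.

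In both cases, every trajectory starting in $\mathcal A'$ satisfies
$$J(t)-J(0)=o(1/T_1)\quad(0\le t\le T_1),\qquad\vartheta(T_1)-\vartheta(0)=\Omega(J(0))+o(1).\tag{16}$$
Here $\Omega(J)=\int_0^{T_1}(\omega+\varepsilon\partial_JZ)\,dt$, so $|\Omega'|\ge cT_1$. By stationarity, the analogous estimates hold on $[T-T_1,T]$.

Define the *width* of an arc as the oscillation of the lifted angle along it. Take an arc in $\mathcal A'$ of width at most $2\pi$. Its *forward image* is obtained by flowing from $0$ to $T_1$, and its *backward image* by flowing from $T$ to $T-T_1$. By (16), their widths are at least
$$cT_1\operatorname{osc}J_+-2\pi-1\qquad\text{and}\qquad cT_1\operatorname{osc}J_--2\pi-1,\tag{17}$$
respectively.

Now let the width be exactly $2\pi$. Then
$$\operatorname{osc}J_++\operatorname{osc}J_-\ge\varepsilon\Delta_{\min}/2 .$$
Otherwise $I$ would vary by $O(\varepsilon)$ along the arc, and (15) would give $\operatorname{osc}(J_+-J_-)\ge\varepsilon\Delta_{\min}-O(\varepsilon^2)$, a contradiction. Since $\varepsilon T_1\to\infty$, the following holds with probability tending to one:

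(∗) *Every arc in $\mathcal A'$ of width $2\pi$ has a forward or a backward image of width at least $6\pi$.*

**Proof of (b).** Arcs of a regular curve have width at most $2\pi$ at all times. By (17), a regular curve that meets $\mathcal A$ cannot leave $\mathcal A'$. The whole curve is then an arc of width $2\pi$ in $\mathcal A'$, which contradicts (∗).

**Proof of (c).** Let $\gamma\subset\mathcal A$ be a Jordan curve with $F\gamma=\gamma$. Let $n$ be the largest number of its arcs that have width $2\pi$ and disjoint interiors. By uniform continuity, $n$ is finite.

By (∗), each of these arcs has an image under $F$ or $F^{-1}$ that contains three such arcs. The images under $F$ have disjoint interiors and lie in $\gamma$, and the same is true for $F^{-1}$. Hence $3n\le n+n$, so $n=0$. Every arc of $\gamma$ thus has width less than $2\pi$.

For $z\in\gamma$, apply (17) to an arc joining $F^{-1}z$ to $z$. This gives $J_+(z)-J_+(F^{-1}z)=O(1/T)$. By (16), $J_+(F^{-1}z)=J_-(z)+o(1/T)$. Then (15) yields
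$$|\Delta(z)|\le C/(\varepsilon T)+O(\varepsilon),$$
uniformly over all such curves. The right side tends to zero, while $\Delta_\infty(z)$ has positive variance at every $z$. By Fubini's theorem, the area of the set of such points tends to zero. ∎

## VII. A rotor and a two-dimensional flow

We first show that every order $k\ge2$ occurs. Take $H_0=I^2/2$ and $V=2\cos\vartheta$, with $I>0$. Let $S$ be positive exactly on the two bands $|\nu\mp a|<\eta$.

*If $\eta$ is small, the hypotheses of Theorem 1 hold with the given $k$ for positive $I$ near $I_k=a(k-2)/k$.*

The term $f_j$ contains only harmonics with $|l|\le j$. Its frequencies lie within $j\eta$ of the points $ma$, and $l\equiv m\equiv j\pmod 2$. For small $\eta$, a resonance near $I_k$ requires $l(k-2)+mk=0$, that is, $2l=k(l+m)$. Since $l+m$ is even, $k$ divides $l$. Hence (H$_k$) holds.

By (8) and continuity, it remains to show that $f_{k,k}\ne0$ at $I=I_k$ and $\nu=(-a,\dots,-a,a)$. At this point the detunings $I+\nu_i$ are $x,\dots,x,-(k-1)x$, with $x=-2a/k$. The kernel is homogeneous in the detunings, so we may set $x=1$.

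Let $y=\varepsilon e^{i(\vartheta-at)}$ and $\tilde y=\varepsilon e^{i(\vartheta+at)}$. The top harmonics obey the closed recursion $f=y+\tilde y+u^2/2$. By (4), the coefficient of $y^n\tilde y^m$ in $u$ is $-(n+m)/(n-(k-1)m)$ times the same coefficient in $f$.

The part of $u$ without $\tilde y$ is $\varrho-1$, where $\varrho=\sqrt{1-2y}$. Write the part linear in $\tilde y$ as $\tilde y\,(yC)'$, where $C(y)$ is a polynomial of degree $k-2$. The recursion becomes
$$\varrho\,(yC)'-kC+1=kf_{k,k}\,y^{k-1}+O(y^k).$$
Put $\mu=[(1+\varrho)/(1-\varrho)]^k$, so that $\mu'/\mu=-k/(\varrho y)$ and $\mu\sim(2/y)^k$. After multiplication by $\mu/\varrho$, the left side is $(\mu yC)'+\mu/\varrho$. Taking residues at $y=0$ and using $dy=-\varrho\,d\varrho$, we get
$$2^kk\,f_{k,k}=-\operatorname*{Res}_{\varrho=1}\mu=(-1)^{k-1}\,2k .$$
Thus $f_{k,k}=(-1/2)^{k-1}\ne0$, as required. For this rotor the true lifetime can be an arbitrarily high power of $1/\varepsilon$, while $F$ fails at $1/\varepsilon$.

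Our second example is the flow of [1], with streamfunction $\ln\sqrt{x^2+y^2}+\mu x+\varepsilon x\xi(t)$. Take a smooth spectrum supported in the band $9\le|\nu|\le10$ used there. Consider closed streamlines around the vortex with $5<|\omega|<6$ and $\omega'\ne0$.

No nonzero multiple of $\omega$ lies in $\Sigma$, or in $\Sigma+\Sigma\subset[-1,1]\cup\pm[18,20]$. So (H$_3$) holds. By Theorem 2, all passive particles in such a ring are stable up to time $\varepsilon^{-\alpha}$ for any $\alpha<2$, with probability tending to one. The tapered map detects almost all of them. The closed invariant curves of $F$ detect almost none once $T\gg1/\varepsilon$.

## VIII. Conclusion

We have proved that regions of stability occupy most of an annulus exactly when $T\ll\varepsilon^{-2k/3}$. The tapered Poincaré map detects them over this whole range, and loses its regular curves when they disappear. It needs only a relative increase $O(\varepsilon^{-1/4}/T)$ in the length of the noise record. When $k\ge2$, the map without a taper turns chaotic at $T\sim1/\varepsilon$ for a reason unrelated to the true motion.

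Two remarks are in order. First, the theorems apply to every spectrum of the class considered. Where $\sigma_1>0$ one has $k=1$. In the interior of $\{\sigma_1=0\}$ one examines $\sigma_2$, and so on. Each step omits only a nowhere dense set of actions. If all strengths vanish on an interval, stability and its detection by $\hat F$ persist there for every power of $1/\varepsilon$.

Second, Theorem 1 is a statement about areas. It does not identify $\hat{\mathcal K}$ with $\mathcal S$ at the critical scale $T\asymp T_*$. Nor does it estimate the small islands of $\hat F$ that may outlive the regular curves. Non-Gaussian noise, sharp spectral edges and tori with $\omega'=0$ are not covered by our proofs.
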